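\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Coding for Sequence Reconstruction from Random Edits:\\
The Optimal Redundancy for Every Number of Reads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A codeword of length $n$ is read $N$ times. In every read, each symbol
independently suffers a substitution, a deletion or an insertion, with total
probability $p$. We ask how much redundancy is needed to recover the codeword.
For every alphabet and every fixed $N$, we answer this up to a factor $1+o(1)$
as $p\to0$. Let $k=\lceil N/2\rceil$. If $np^k\to0$, no redundancy is needed.
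If $np^k\to\infty$, the optimal redundancy is an explicit constant times
$np^k\log(1/p)$ for odd $N$, and an explicit constant times $np^k$ for even $N$.
The lower bound holds for all codes and all decoders, so the result gives the
low-noise asymptotics of the capacity with $N$ reads. We also let $N$ grow: for
all $N$ up to a constant multiple of $1/p$, the gap between the capacity and
full rate is $(\Theta(pN))^{k}$, up to a factor $\log^2(1/(pN))$. Finally, we
obtain the sharp answer for deletions alone, where the exponent is $N$ instead
of $k$.
\end{abstract}

\section{Introduction}

In a DNA-based storage system, the sequencer returns several noisy copies of
each stored strand. A designer can therefore buy reliability in two ways, by
adding redundant symbols or by taking more reads, and needs to know the
exchange rate between them.

Cai, Kiah, Nguyen and Yaakobi~\cite{CKNY} made this a coding problem. They
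fixed the number $N$ of reads and studied the least redundancy when each read
contains one worst-case edit. To judge their codes in practice, they simulated
a different channel, in which every symbol is edited independently at random.
Among the directions they left open were the treatment of more than one error
per read and the analysis of maximum-likelihood (ML) decoding.

This paper determines the exchange rate for the random channel at low noise.
The number of errors per read may be arbitrarily large, and we optimize over
all codes and all decoders. Each pair of additional reads multiplies the
optimal redundancy by a factor of order $p$. Passing from an odd number of
reads to the next even number saves only a factor of order $\log(1/p)$. When
$N$ is large, long runs of equal symbols limit the gain, and the factor per
pair of reads becomes $pN$.

\section{Problem Statement and Contributions}

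Let $\Sigma=\{0,\ldots,q-1\}$ with $q\ge2$. Logarithms are to base $q$, and
entropy and redundancy are measured in $q$-ary symbols. We write $x[i,j]$ for
$x_i\cdots x_j$. A \emph{run} is a maximal constant substring. The \emph{edit
distance} $d(u,v)$ is the least number of substitutions, insertions and
deletions that turn $u$ into $v$.

A \emph{read} of $x\in\Sigma^n$ is produced as follows. Independently for each
position $i$,
\begin{itemize}
\item with probability $p_s$, a uniform nonzero element is added to $x_i$
modulo $q$;
\item with probability $p_d$, the symbol $x_i$ is deleted;
\item with probability $p_i$, a uniform symbol is inserted just before $x_i$;
\item with probability $1-p$, where $p=p_s+p_d+p_i$, the symbol is copied.
\end{itemize}
Each of the first three events is an \emph{error} at position $i$ of that
read. The errors are independent of $x$. We write $x^e$ for the result of
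applying the single error $e$ to $x$, and $W(y|x)$ for the probability that a
read of $x$ equals $y$.

The decoder receives $N$ independent reads of a uniformly chosen codeword. The
quantity of interest is
\[
\rho(n,N,\epsilon)\triangleq\min\{n-\log|\C| :\ \C\subseteq\Sigma^n
\text{ can be decoded with error probability at most }\epsilon\}.
\]
The \emph{capacity} $C_N$ is given by
$1-C_N=\lim_{\epsilon\to0}\limsup_{n\to\infty}\rho(n,N,\epsilon)/n$.

\begin{example}
With one read, the code must locate every error, at a cost of about
$\log(1/p)$ each. Suppose that there are two reads, and that one shows $0110$
where the other shows $010$. The location is now visible. The only doubt is
whether this was an insertion in the first read or a deletion in the second,
and resolving it costs at most one bit. A third read usually settles the
matter, unless two reads make the same mistake. This can happen even when
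their errors are at different positions, provided that these lie in one run.
Run lengths therefore enter the answer.
\end{example}

\subsection{Related Work}

\emph{Worst-case errors.} Levenshtein~\cite{Lev} introduced sequence
reconstruction. Reconstruction codes for one edit were studied
in~\cite{CKNY,CKY}. Later work treats two deletions or two
insertions~\cite{SunGe}, and one deletion with one
substitution~\cite{LiSunGe}. For $t$ edits and a single read, En
Gad~\cite{EnGad} recently showed that redundancy
$(2t-1)\log n+O(\log\log n)$ suffices, against a lower bound of about
$t\log n$. In this model an adversary can repeat most errors in all reads, so
a constant number of reads helps much less than it does below.

\emph{Random errors, one read.} The capacity of the binary deletion channel is
$1-(1+o(1))p\log(1/p)$ as $p\to0$~\cite{KMS,KM}. Kazemi and Duman~\cite{KD}
proved the analogue for deletions with substitutions. We include $N=1$ in our
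statements only for completeness.

\emph{Random errors, several reads.} The closest work is that of Haeupler and
Mitzenmacher~\cite{HM}. They analyzed random codebooks for the binary deletion
channel with $N$ reads and found a rate loss of order $p^N\log(1/p)$. The
achievability part of Theorem~\ref{thm:del} should be regarded as their result
extended to all alphabets and finite lengths. Shomorony and Heckel~\cite{SH}
ask how the capacity depends on a constant number of reads. ML decoding from
two reads was studied in~\cite{SYY}, and many reads of a memoryless channel
in~\cite{RW}. Coded trace reconstruction~\cite{CGMR,BLS} concerns a fixed
deletion probability and the growth of $N$ as the rate tends to one.

To our knowledge, for $N\ge2$ reads no matching upper and lower bounds were
known for the channel with substitutions, insertions and deletions.

\subsection{Main Contributions}

Put $k=\lceil N/2\rceil$. In a long uniform word, runs of length $r$ have
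density $\lambda_r=(q-1)^2q^{-r-1}$. Define
\[
M_k=\sum_{r\ge1}\lambda_r r^k,\qquad
w_s=(q-1)^{1-k}p_s^k,\qquad w_d=p_d^k,\qquad w_i=q^{1-k}p_i^k .
\]
For instance, $M_1=1$ and $M_2=(q+1)/(q-1)$. With
$\psi(a,b)=a\log(1+b/a)+b\log(1+a/b)$, let
\begin{equation}\label{eq:phi}
\Phi\triangleq
\begin{cases}
\dbinom Nk\big[w_s+M_k(w_d+w_i)\big]\log(1/p), & \text{if } N \text{ is odd},\\[3mm]
\dbinom Nk\big[w_s\log2+M_k\,\psi(w_d,w_i)\big], & \text{if } N \text{ is even}.
\end{cases}
\end{equation}
Table~\ref{tab} lists the first values for the DNA alphabet. Except in
Theorem~\ref{thm:del}, the ratios $p_s/p$, $p_d/p$ and $p_i/p$ are fixed and
positive.

\begin{theorem}\label{thm:main}
Fix $q\ge2$, $N\ge1$ and $0<\epsilon<1$. Let $p\to0$, and let $n$ be any
function of $p$.
\begin{enumerate}
\item[(i)] If $np^k\to0$, then the ML decoder for the whole space $\Sigma^n$
fails with probability $o(1)$. Hence $\rho(n,N,\epsilon)=0$ for small $p$.
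\item[(ii)] If $np^k\to\infty$, then
\[\rho(n,N,\epsilon)=(1+o(1))\,n\Phi .\]
Moreover, for fixed $\eta>0$, every code with redundancy at most
$(1-\eta)n\Phi$ is decoded correctly with probability $o(1)$.
\item[(iii)] The capacity satisfies $1-C_N=(1+o(1))\Phi$.
\end{enumerate}
\end{theorem}

The next result is not asymptotic. It applies at a fixed noise level, and the
number of reads may be as large as a constant times $1/p$.

\begin{theorem}\label{thm:uniform}
There are constants $c,C>0$, depending only on $q$ and the three ratios, such
that for all $p$ and $N$ with $pN\le c$,
\[
(c\,pN)^{\lceil N/2\rceil}\ \le\ 1-C_N\ \le\
(C\,pN)^{\lceil N/2\rceil}\log^2\frac1{pN}.
\]
\end{theorem}

\begin{theorem}\label{thm:del}
If $p_s=p_i=0$, then all parts of Theorem~\ref{thm:main} hold with $k=N$ and
$\Phi=N M_N\,p^N\log(1/p)$.
\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
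\begin{tabular}{c|l}
$N$ & Optimal redundancy per symbol, $\Phi$\\ \hline
1 & $p\log(1/p)$\\
2 & $p_s+2\psi(p_d,p_i)$\\
3 & $(p_s^2+5p_d^2+\frac54p_i^2)\log(1/p)$\\
4 & $p_s^2+10\psi(p_d^2,p_i^2/4)$\\
5 & $(\frac{10}9p_s^3+\frac{110}3p_d^3+\frac{55}{24}p_i^3)\log(1/p)$\\
6 & $\frac{10}9p_s^3+\frac{220}3\psi(p_d^3,p_i^3/16)$
\end{tabular}
\caption{Leading terms for $q=4$.}\label{tab}
\end{table}

The main difficulty is alignment. Describing how the reads align with the
codeword costs order $p$ per symbol or more, which for $N\ge3$ is far larger
than $\Phi$. The decoder must therefore align the reads almost for free.
Section~\ref{sec:char} shows how it does so and characterizes the ambiguities
that remain. Section~\ref{sec:codes} turns this into codes.
Section~\ref{sec:lower} proves the lower bounds and completes the proof of
Theorem~\ref{thm:main}. Sections~\ref{sec:vote} and~\ref{sec:del} complete the
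proofs of Theorems~\ref{thm:uniform} and~\ref{thm:del}.

Several tools are standard: random binning~\cite{SW}, revealing block
boundaries~\cite{FD}, information-spectrum converses~\cite{VH}, and alignment
by voting and anchors~\cite{BKKM,VS}. The first step of Lemma~\ref{lem:pin} is
close to a lemma on repeat-free words in~\cite{EnGad}.

\section{Combinatorial Characterization of Ambiguous Reads}\label{sec:char}

In this section $N\ge2$, so that $k<N$. A word is \emph{$\ell$-unique} if no
word of length $\ell$ occurs in it twice. Set
\[
L=(Nk+1)\ell,\qquad D=(k+3)L .
\]
A set of errors is \emph{sparse} if any $D+1$ consecutive positions carry at
most $k$ errors, counted over all reads, and the first and last $D$ positions
carry none. Let $x$ be an $\ell$-unique word of length $n>2D$, and let
$y_1,\ldots,y_N$ be reads of $x$ produced by a sparse set of errors.

Scan $y_1$ from left to right. Repeatedly select the leftmost substring of
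length $L$ that lies entirely to the right of the previous selection and
occurs in every read. Call the selected words \emph{anchors}. For each anchor,
select its first occurrence in each of the other reads. This procedure uses
only the reads.

\begin{lemma}\label{lem:pin}
Every anchor can be written as $\alpha\beta$, with $\alpha$ nonempty, so that
the following hold for some position $a$.
\begin{enumerate}
\item[(i)] In each of the $N$ selected occurrences, the last symbol of
$\alpha$ is the unaltered copy of $x_a$.
\item[(ii)] In $x$, the word $\alpha$ ends at position $a$ and is followed by
$\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $D$ consecutive positions of $x$ produce at least $D-k>L$ symbols of a
read. Hence an occurrence of the anchor draws on at most $D+1$ consecutive
positions, and at most $k$ errors act on it.

Split the anchor into $Nk+1$ blocks of length $\ell$. Call a block of an
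occurrence \emph{intact} if it consists of unaltered copies of $\ell$
consecutive symbols of $x$. An error spoils at most one block, so some block
is intact in all $N$ occurrences. Since $x$ is $\ell$-unique, this block comes
from the same interval of $x$ in every read. Let $\alpha$ end with this block,
and let $a$ be the last position of that interval. This gives (i).

The positions within distance $L$ of $a$ carry at most $k<N$ errors, so some
read has no error there. Its occurrence of the anchor is a copy of the
corresponding substring of $x$, which gives (ii).
\end{proof}

Let the anchors be $\alpha_j\beta_j$, with positions $a_1<a_2<\cdots$. The
$j$th \emph{piece} is
\[
v_j=\alpha_j\,x[a_j+1,a_{j+1}]\,\beta_{j+1}.
\]
It is the substring of $x$ from the start of anchor $j$ to the end of anchor
$j+1$. Let $z_{t,j}$ be the substring of $y_t$ from the start of anchor $j$ to
the end of anchor $j+1$. The decoder knows every $z_{t,j}$.

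\begin{proposition}\label{prop:pieces}
We have $a_{j+1}-a_j\le D$ for all $j$. The word $z_{t,j}$ is obtained from
$v_j$ by the errors of read $t$ at positions $a_j+1,\ldots,a_{j+1}$. There are
at most $k$ such errors over all reads. The reads and the pieces together
determine $x$.
\end{proposition}

\begin{proof}
Suppose that $a_j+D\le n$. In $y_1$, anchor $j$ ends within the output of the
positions up to $a_j+L+k$. Consider the $k+1$ consecutive intervals of length
$L$ that follow this position. They end no later than $a_j+D$, and one of them
has no error in any read. Its copy in $y_1$ is eligible as the next anchor.
Hence anchor $j+1$ exists and $a_{j+1}\le a_j+D$. If instead $a_j+D>n$, then
any later anchor satisfies this bound trivially. The claims about $z_{t,j}$
now follow from Lemma~\ref{lem:pin} and sparsity.

The first anchor is $x[1,L]$. The last anchor has $a_j>n-D$, so it is followed
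by the same suffix in $x$ and in $y_1$. Every piece has length at least
$2L-k\ge L$, and consecutive pieces overlap in exactly one anchor. Gluing the
pieces and appending that suffix gives $x$.
\end{proof}

Fix one piece $v$ with observations $z_1,\ldots,z_N$. Call a word $u$ a
\emph{candidate} if $\sum_t d(u,z_t)\le k$. The piece $v$ is a candidate.
Since $k<N$, every candidate equals one of the $z_t$.

\begin{proposition}\label{prop:cand}
Suppose that $u\ne v$ is also a candidate. Then $d(u,v)=1$, and one of the
following holds.
\begin{enumerate}
\item[(A)] $N$ is even, $k$ observations equal $v$, and $k$ equal $u$.
\item[(B)] $N$ is odd, $k$ observations equal one of $u,v$, and $k-1$ equal
the other.
\item[(C)] $N$ is odd, $k-1$ observations equal $v$, another $k-1$ equal $u$,
and the remaining one is at distance one from both.
\end{enumerate}
\end{proposition}

\begin{proof}
The triangle inequality gives
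\[
N\,d(u,v)\le\sum_t\big(d(u,z_t)+d(v,z_t)\big)\le2k\le N+1 .
\]
As $N\ge2$, we get $d(u,v)=1$. An observation in $\{u,v\}$ contributes $1$ to
the middle sum, and any other contributes at least $2$. So there is no other
observation when $N$ is even, and at most one when $N$ is odd. If there is
none, each of $u,v$ appears at most $k$ times, giving (A) or (B). If there is
one, the sum equals $2k$. That observation is then at distance one from both
words, and both candidates have total distance exactly $k$. This is (C).
\end{proof}

Case (C) will be rare for the following reason.

\begin{lemma}\label{lem:span}
Let $x$ be any word of length $n$. Let $e,e'$ be errors at positions $i<i'$
with $d(x^e,x^{e'})\le1$. If every run of $x$ that meets $[i,i']$ has length
at most $m$, then $i'-i\le2m+2$.
\end{lemma}

\begin{proof}
We may assume that $i'-i>m+1$. Reading from the left, $x^e$ departs from $x$
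no later than one position after the run containing $i$. Their common prefix
thus has length at most $i+m-1$. Since $x^{e'}$ begins with $x[1,i'-1]$, the
same bound holds for the common prefix of $x^e$ and $x^{e'}$. Reading from the
right, we find in the same way that their common suffix has length at most
$n-i'+m+1$. Both words have length at least $n-1$ and they are within one
edit, so these two lengths sum to at least $n-2$. The claim follows.
\end{proof}

\section{Reconstruction Codes}\label{sec:codes}

Let $X$ be uniform on $\Sigma^n$, let $Y$ be the tuple of its $N$ reads, and
put $H_n=H(X|Y)$. Two standard lemmas reduce the construction of codes to a
bound on $H_n$.

\begin{lemma}\label{lem:bin}
Suppose that a list of at most $q^R$ words, computed from $Y$, contains $X$
with probability at least $\gamma$. For $0<\delta<\gamma/2$, there is a code
with redundancy at most $R+2\log(1/\delta)+1$ that is decoded correctly with
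probability at least $\gamma-2\delta$.
\end{lemma}

\begin{proof}
Place each word independently in one of $M=\lceil q^R/\delta\rceil$ bins.
Given the bin of $X$, output the member of the list in that bin if it is
unique. For some placement, this succeeds with probability at least
$\gamma-\delta$. Bins with fewer than $\delta q^n/M$ words have total
probability at most $\delta$. So some bin with at least that many words has
conditional success probability at least $\gamma-2\delta$. Take it as the code.
\end{proof}

\begin{lemma}\label{lem:blocks}
If $n=\sum_jn_j$, then $H_n\le\sum_j\big(H_{n_j}+N\log(2n_j+1)\big)$. For
every $B\ge1$,
\[
1-C_N\le\frac{H_B+N\log(2B+1)}{B}.
\]
\end{lemma}

\begin{proof}
Cut $X$ into blocks and reveal the output length of each block in each read.
A block of length $n_j$ has at most $(2n_j+1)^N$ possibilities, and the blocks
are independent. This gives the first claim.

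For the second, use $m$ blocks of length $B$ and a remainder shorter than $B$.
Fix $\eta>0$. For each of the at most $(2B+1)^{Nm}$ ways to cut the reads,
list all words for which the product of the $m$ blockwise posterior
probabilities is at least $q^{-m(H_B+\eta)}$. Each way contributes at most
$q^{m(H_B+\eta)+B}$ words. By the law of large numbers, $X$ is listed with
probability tending to one as $m\to\infty$. Apply Lemma~\ref{lem:bin} and let
$\eta\to0$.
\end{proof}

Next, we count the configurations of errors that cause ambiguity. Consider
sets of $k$ errors that occur in $k$ different reads. Such a set is
\emph{coincident} if all its words $X^e$ are equal. It is \emph{close} if
these words are pairwise within one edit.

\begin{lemma}\label{lem:count}
As $n\to\infty$, the expected numbers of coincident sets of substitutions,
deletions and insertions are at most $(1+o(1))\,n\binom Nk$ times $w_s$,
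$M_kw_d$ and $M_kw_i$, respectively. For every $n$, the expected number of
close sets is $O(np^k)$.
\end{lemma}

\begin{proof}
Given $X$, the expected number of coincident sets that produce $u$ is
$\binom Nk w^k$, where $w$ is the total probability of the single errors that
turn $X$ into $u$.

For substitutions, there are $n(q-1)$ words $u$, each with $w=p_s/(q-1)$. For
deletions, $u$ corresponds to a run of $X$, and $w=rp_d$ if that run has
length $r$. The expected sum of $r^k$ over the runs of $X$ is at most
$nM_k+O(1)$. For insertions, the pair $(X,u)$ corresponds to a word
$u\in\Sigma^{n+1}$ together with one of its runs, and $w\le rp_i/q$. Summing
over $u$ with weight $q^{-n}$ gives at most $q(nM_k+O(1))(p_i/q)^k$.

Suppose that the extreme positions of a close set are at distance $\sigma$. By
Lemma~\ref{lem:span}, a run of length at least $(\sigma-2)/2$ meets the
interval between them. This has probability $O((\sigma+1)q^{-\sigma/2})$,
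independently of the errors. The expected number of close sets is therefore
\[
O\Big(np^k\sum_{\sigma\ge0}(\sigma+1)^kq^{-\sigma/2}\Big)=O(np^k).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
Let $p\to0$. If $np^k\to\infty$, then $H_n\le(1+o(1))n\Phi$. If $np^k\to0$,
then $X$ can be recovered from $Y$ with probability $1-o(1)$.
\end{proposition}

\begin{proof}
For $N=1$, the errors and the deleted symbols have entropy
$n(p\log(1/p)+O(p))$, and together with $Y$ they determine $X$. If $np\to0$,
there is no error with probability $1-o(1)$. Now let $N\ge2$, and assume first
that $np^k\to\infty$.

\emph{Step 1: polynomial length.}
Let $B=\lceil p^{-k-1}\rceil$. A word longer than $2B$ can be cut into blocks
with lengths in $[B,2B]$. Since $\log B=o(B\Phi)$, Lemma~\ref{lem:blocks}
allows us to assume that $n\le2B$. Set $\ell=\lceil4(k+1)\log(1/p)\rceil$, so
that $D=O(\log(1/p))$. Two substrings of length $\ell$ at different positions
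of $X$ agree with probability $q^{-\ell}$, even if they overlap. Hence $X$
fails to be $\ell$-unique with probability at most
$n^2q^{-\ell}=O(p^{2k+2})$. In that event we reveal $X$, at an expected cost
of $o(np^k)$.

\emph{Step 2: making the errors sparse.}
Call an error \emph{crowded} if it lies in the first or last $D$ positions, or
if at least $k$ other errors lie within distance $D$ of it. The expected
number of crowded errors is at most
\begin{equation}\label{eq:crowded}
2NDp+Nnp\,\big(N(2D+1)p\big)^k .
\end{equation}
For each crowded error, reveal the edit of the read that undoes it. This takes
$O(\log n)=O(\log(1/p))$ symbols per error, so the expected cost is
$O(1)+o(np^k)=o(np^k)$. The remaining errors are sparse. From now on we use
the repaired reads.

\emph{Step 3: describing the pieces.}
By Proposition~\ref{prop:pieces}, it remains to describe each piece. We assign
probabilities to its candidates, using only the observations. Then $H_n$ is at
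most the costs above plus the expected sum, over the pieces, of $-\log$ of the
probability assigned to the true piece. A unique candidate receives
probability one and costs nothing. Otherwise Proposition~\ref{prop:cand}
applies.

Let $N$ be even, so that we are in case (A) and there are exactly two
candidates. If they have the same length, give each probability $1/2$.
Otherwise give the longer one probability $w_d/(w_d+w_i)$ and the shorter one
probability $w_i/(w_d+w_i)$. The piece carries at most $k$ errors, and $k$
observations equal the false candidate. So each of these $k$ reads has exactly
one error in the piece, and these errors form a coincident set. The cost is
$\log2$ for substitutions, $\log(1+w_i/w_d)$ for deletions, and
$\log(1+w_d/w_i)$ for insertions. Different pieces give different sets. By
Lemma~\ref{lem:count}, the expected total is at most $(1+o(1))n\Phi$.

Let $N$ be odd, so that $k\ge2$. In case (B), give the minority candidate
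probability $\theta=p/D^k$ and the majority candidate probability $1-\theta$.
In case (C), use the uniform distribution on the at most three candidates.
There are three contributions.
\begin{itemize}
\item In case (B) with a false majority, the piece contains a coincident set
and costs $\log(1/\theta)=(1+o(1))\log(1/p)$. By Lemma~\ref{lem:count}, the
expected total is at most $(1+o(1))n\Phi$.
\item In case (B) with a true majority, the piece costs $O(\theta)$ and
contains at least $k-1$ errors within distance $D$ of each other. The expected
total is $O(n(Dp)^{k-1}\theta)=o(np^k)$.
\item In case (C), exactly $k$ observations differ from the piece. Each has
one error, and these errors form a close set. The expected total is
$O(np^k)=o(n\Phi)$.
\end{itemize}
This proves the bound on $H_n$.

\emph{Step 4: the case $np^k\to0$.}
If $n\le2D$, the first read is error-free with probability $1-o(1)$.
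Otherwise, Step 1, \eqref{eq:crowded} and Lemma~\ref{lem:count} show that with
probability $1-o(1)$, the word $X$ is $\ell$-unique, no error is crowded, and
there is no close set. Coincident sets are close. So each piece is then either
the only candidate or the majority candidate in case (B), and $X$ is recovered.
\end{proof}

The ML decoder does at least as well as any other, so
Theorem~\ref{thm:main}(i) follows.

\section{Matching Lower Bounds on the Redundancy}\label{sec:lower}

To bound the redundancy of an arbitrary code, we give the decoder side
information that splits the channel into independent parts. We cannot cut at
fixed positions. That would reveal the length of each part and resolve the
ambiguity between an insertion and a deletion. Instead, we cut according to
the content of the word.

Fix $h\ge1$ and call $0^h1$ the \emph{marker}. Let $\V$ be the set of words in
which the marker occurs exactly once, as a suffix. Two markers cannot overlap.
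Cutting after each marker therefore writes every word uniquely as
$v_1\cdots v_m\tau$, with \emph{segments} $v_j\in\V$ and a marker-free
\emph{tail} $\tau$. Conversely, every such concatenation has exactly these
segments.

Let $\PP$ be a finite set of ordered pairs $(v,u)$ of distinct words in $\V$
whose lengths differ by at most one. For each pair put
\begin{align*}
\pi(v,u)&=\binom Nk W(u|v)^k\,W(v|v)^{N-k},\\
\xi(v,u)&=\log\left(1+q^{|v|-|u|}\,
\frac{W(u|u)^k\,W(v|u)^{N-k}}{W(u|v)^k\,W(v|v)^{N-k}}\right).
\end{align*}
We only use pairs for which both quantities are positive. A segment $v$ of the
transmitted word \emph{scores} $\xi(v,u)$ if its output is $u$ in exactly $k$
reads and $v$ in the others, where $(v,u)\in\PP$. This has probability
$\pi(v,u)$, and the events for different $u$ are disjoint. In all other cases
the segment scores zero. Let $T$ be the total score, and let $\xi_{\min}$ be
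the least value of $\xi$ on $\PP$.

\begin{lemma}\label{lem:switch}
For every code of redundancy $\rho$, every decoder and every $R>0$, the
probability of correct decoding is at most
\[
\Pr[T<R]+\Big(\frac{2R}{\xi_{\min}}+3\Big)q^{\rho-R}.
\]
\end{lemma}

\begin{proof}
Give the decoder the observation $o$ that consists of the tail and of the
separate outputs of every segment and of the tail in every read. For a word
$x'$ of any length, let $W^*(o|x')$ be the probability of $o$ when $x'$ is
sent. With $\Delta=\lceil R/\xi_{\min}\rceil$, define
\[
\mu(o)=\sum_{x':\ n-\Delta\le|x'|\le n+\Delta}q^{-|x'|}\,W^*(o|x').
\]
Each length contributes total mass one, so $\sum_o\mu(o)\le2\Delta+1$.

Suppose that a codeword $x$ and an observation $o$ give $T\ge R$. Choose at
most $\Delta$ scoring segments with total score at least $R$. Replace any
subset of them by their partners $u$. Different subsets give different words
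$x'$. Each has the same tail and number of segments as $x$, and its length is
within $\Delta$ of $n$. Replacing one segment multiplies $q^{-|x'|}W^*(o|x')$
by $q^{\xi(v,u)}-1$. Summing over all subsets gives
\[
\mu(o)\ge q^{-n}W^*(o|x)\prod q^{\xi(v,u)}\ge q^{R-n}\,W^*(o|x).
\]
Each $o$ is decoded to only one codeword. Hence the probability that decoding
is correct and $T\ge R$ is at most
$|\C|^{-1}q^{n-R}\sum_o\mu(o)\le(2\Delta+1)q^{\rho-R}$.
\end{proof}

A code of small redundancy cannot avoid the segments that score. Put
$f(v)=q^{-|v|-h-1}$ and $b=|v|+h+1$. Every occurrence of $0^h1v$ in a word
gives a segment equal to $v$. Changing one symbol changes the number of such
occurrences by at most $b$. The bounded-differences inequality~\cite{McD}
therefore shows that, for $n\ge2b/\eta$, the fraction of words in $\Sigma^n$
with fewer than $(1-\eta)nf(v)$ segments equal to $v$ is at most
\begin{equation}\label{eq:typ}
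\exp\big(-\eta^2f(v)^2\,n/(2b^2)\big).
\end{equation}
Within a code of redundancy $\rho$, the fraction is at most $q^\rho$ times
this.

\begin{lemma}\label{lem:pairs}
For every $\eta>0$ there are $h$ and $\PP$, independent of $p$, such that for
all small $p$,
\[
\sum_{(v,u)\in\PP}f(v)\,\pi(v,u)\,\xi(v,u)\ge(1-\eta)\Phi .
\]
On $\PP$ we have $\xi=\Theta(\Phi/p^k)$.
\end{lemma}

\begin{proof}
Let $\PP_s$ consist of the pairs in $\V^2$ that differ in exactly one symbol.
Let $\PP_r$ consist of the pairs $(v,u)\in\V^2$ in which $u$ is obtained by
shortening a run of $v$ of length $r$, other than the last run.

Consider a uniform two-sided infinite word. A segment equal to $v$ starts at
a given position with probability $f(v)$, and almost surely every position
lies in a segment. Let $h\ge3$. Call position $0$ \emph{safe} if $[-3h,3h]$
does not contain $\lfloor h/3\rfloor$ consecutive zeros. It is unsafe with
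probability at most $\epsilon_h=(6h+1)q^{-\lfloor h/3\rfloor}$, which tends to
zero as $h\to\infty$.

If position $0$ is safe, no marker meets $[-1,h]$. Also, substituting or
deleting the symbol at position $0$ creates no marker, since that would need
at least $(h-1)/2$ consecutive zeros nearby. Thus each of the $q-1$
substitutions at a safe position gives a pair in $\PP_s$. Each run of length
$r\le h$ that starts at a safe position gives a pair in $\PP_r$. Within a
segment, different choices give different pairs. Consequently,
\[
\sum_{(v,u)\in\PP_s}f(v)\ge(q-1)(1-\epsilon_h),\qquad
\sum_{(v,u)\in\PP_r}f(v)\ge\lambda_r-\epsilon_h\quad(r\le h).
\]
We also use the reversed pairs $(u,v)$ for $(v,u)\in\PP_r$. Their weights are
$f(u)=qf(v)$.

For a fixed pair, as $p\to0$, we have $W(v|v)\to1$ and $W(u|u)\to1$. On
$\PP_s$, both $W(u|v)$ and $W(v|u)$ equal $p_s/(q-1)+O(p^2)$. On $\PP_r$, we
have $W(u|v)=rp_d+O(p^2)$ and $W(v|u)=rp_i/q+O(p^2)$. Up to factors $1+o(1)$,
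this gives the following values.
\[
\begin{array}{l|c|c|c}
\text{pairs} & \pi/\binom Nk & \xi,\ N\text{ even} & \xi,\ N\text{ odd}\\ \hline
\PP_s & w_s/(q-1) & \log2 & \log(1/p)\\
\PP_r & r^kw_d & \log(1+w_i/w_d) & \log(1/p)\\
\PP_r\text{ reversed} & r^kw_i/q & \log(1+w_d/w_i) & \log(1/p)
\end{array}
\]
Multiplying the rows by the total weights $q-1$, $\lambda_r$ and $q\lambda_r$
and summing over $r$ gives \eqref{eq:phi}. To lose at most a fraction $\eta$,
first bound $r$ by a large constant, then take $h$ large, and finally keep a
large finite set of the pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Let $np^k\to\infty$, and consider a code with redundancy
$\rho\le(1-\eta)n\Phi$. Apply Lemma~\ref{lem:pairs} with $\eta/4$. Since
$\rho=o(n)$, the bound \eqref{eq:typ} shows that all but an $o(1)$ fraction of
the codewords contain each relevant segment $v$ at least $(1-\eta/4)nf(v)$
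times. For such a codeword, $T$ has mean at least $(1-\eta/2)n\Phi$. It is a
sum of independent nonnegative terms of size $O(\Phi/p^k)$. With
$R=(1-3\eta/4)n\Phi$, Chebyshev's inequality gives
$\Pr[T<R]=O(1/(np^k))=o(1)$ for this codeword. The second term in
Lemma~\ref{lem:switch} is $O(n\Phi\,q^{-\eta n\Phi/4})=o(1)$. So decoding
succeeds with probability $o(1)$. This is the lower bound in (ii).

For the upper bound, let $\Lambda=-\log\Pr(X|Y)$. At most $q^R$ words have
posterior probability at least $q^{-R}$, so Lemma~\ref{lem:bin} applies with
$\gamma=\Pr[\Lambda\le R]$. Comparing it with the lower bound just proved, we
obtain
\[
\Pr[\Lambda\le(1-\eta)n\Phi]\to0\qquad\text{for every }\eta>0 .
\]
On the other hand, $\Lambda\ge0$, and $\E\Lambda=H_n\le(1+o(1))n\Phi$ by
Proposition~\ref{prop:upper}. For $\eta'>0$, these facts give
\[
(\eta+\eta')\Pr[\Lambda>(1+\eta')n\Phi]\le\eta+o(1).
\]
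As $\eta$ is arbitrary, this probability tends to zero. Lemma~\ref{lem:bin}
now gives a code with redundancy $(1+\eta')n\Phi+O(1)$ and error probability
at most $\epsilon$. This proves (ii).

In (ii), $n$ may grow arbitrarily fast, so $1-C_N\ge(1-o(1))\Phi$. The reverse
inequality follows from Lemma~\ref{lem:blocks} with $B=\lceil p^{-k-1}\rceil$
and Proposition~\ref{prop:upper}.
\end{proof}

The same argument, applied to one long run, gives the bound that is uniform
in $N$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:uniform}]
Put $s=pN\le1/6$. Take $h=1$, and let $\PP$ consist of the single pair
$v=1^k01$, $u=1^{k-1}01$. Since $(k+2)p\le3s\le1/2$, we have
$W(v|v),W(u|u)\ge1/2$ and
\[
kp_d/2\le W(u|v)\le3kp,\qquad W(v|u)\ge kp_i/(2q).
\]
Using $N-k\le k$, we get $\pi(v,u)\ge(c_1s)^k$ and $\xi(v,u)\ge c_1^k$, where
$c_1>0$ depends only on $q$ and the ratios. Also $f(v)=q^{-k-4}$.

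Fix $p$ and $N$, let $n\to\infty$, and consider codes of redundancy at most
$(cs)^kn$. If $c$ is small, then by \eqref{eq:typ} almost all codewords have
at least $nf(v)/2$ segments equal to $v$. By the law of large numbers,
$T\ge R\triangleq nf(v)\pi(v,u)\xi(v,u)/4$ with probability tending to one.
For small $c$ we also have $(cs)^kn\le R/2$. Both conditions on $c$ are
independent of $p$ and $N$. By Lemma~\ref{lem:switch}, the probability of
correct decoding tends to zero.
\end{proof}

\section{A Voting Decoder for Many Reads}\label{sec:vote}

When $N$ is large, the errors are no longer sparse in the sense of
Section~\ref{sec:char}. We instead predict each symbol from the preceding ones
by a vote. The key point is that a read with a single nearby error usually
abstains, and only rarely votes wrongly.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:uniform}]
Put $s=pN$, $B=\lceil s^{-2k}\rceil$ and $\ell=\lceil6k\log(1/s)\rceil$. Below,
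$C$ denotes constants that depend only on $q$, and $s$ is sufficiently small.
Let $X$ be uniform on $\Sigma^B$. Given the kinds and positions of its errors,
each read is a uniform word of length at most $2B$. So all reads are
$\ell$-unique, except with probability at most $N(2B)^2q^{-\ell}\le(Cs)^k$.

For $i>2\ell$, we predict $X_i$ from $X[1,i-1]$ and $Y$. A read that contains
the \emph{context} $X[i-2\ell,i-1]$ followed by a symbol votes for that
symbol. Any other read abstains. The prediction is the symbol with the most
votes.

Let $J$ be the length of the longest constant suffix of $X[1,i-1]$. Classify
the reads by their errors in the window $[i-2\ell,i]$. A read has type 0 if it
has no error there. It has type 1 if it has exactly one, at a position
$j<i-J$. Otherwise it has type 2.

An $\ell$-unique read of type 0 votes for $X_i$. We claim that an
$\ell$-unique read of type 1 does not vote wrongly. If $j<i-\ell$, the read
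contains $X[i-\ell,i]$, so any occurrence of the context is followed by $X_i$.
If $j\ge i-\ell$, any occurrence of the context must begin with the error-free
copy of $X[i-2\ell,i-\ell-1]$. The run containing $j$ ends before position
$i-1$. Hence the read departs from $X$ before the context is complete, and it
abstains.

Let $n_0,n_1,n_2$ count the three types. If all reads are $\ell$-unique and
$n_0>n_2$, the prediction is correct. The inequality $n_0\le n_2$ is
equivalent to $n_1+2n_2\ge N$. Given $X$, the types are independent. Type 1
has probability at most $a=(2\ell+1)p$, and type 2 has probability at most
$b=a^2+(J+1)p$. Since $a^2\le b$,
\[
\Pr[n_1+2n_2\ge N\mid X]\le3^N\big(b^k+ab^{k-1}\big).
\]
Indeed, this is trivial if $b>1$. Otherwise, each assignment of types with
$n_1=0$ has $n_2\ge k$, and each with $n_1\ge1$ has
$(n_1-1)+2n_2\ge2(k-1)$.

Now $a\le Cs\log(1/s)$, so $a^2\le Cs$. Moreover, $\Pr[J\ge r]\le q^{1-r}$, so
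$\E(J+1)^j\le(Cj)^j$ for $j\ge1$. It follows that $\E\,b^j\le(Cs)^j$ for
$j\le k$. The prediction is thus wrong with probability at most
$(Cs)^k\log(1/s)$. Fano's inequality gives
\[
H(X_i\mid X[1,i-1],Y)\le(Cs)^k\log^2(1/s),
\]
where a factor $k$ has been absorbed into $C^k$. By the chain rule,
$H_B\le2\ell+B(Cs)^k\log^2(1/s)$. Finally,
$(2\ell+N\log(2B+1))/B\le(Cs)^k$, and Lemma~\ref{lem:blocks} completes the
proof.
\end{proof}

\section{Deletions Only}\label{sec:del}

We now prove Theorem~\ref{thm:del}. In this section $p=p_d$ and $k=N$. We use
two known facts.
\begin{enumerate}
\item[(F1)] Two distinct words of length $m$ have at most two common
supersequences of length $m+1$, and at most two common subsequences of length
$m-1$~\cite{Lev}.
\item[(F2)] If they have two common subsequences of length $m-1$, then they
have the form $\alpha\gamma\beta$ and $\alpha\bar\gamma\beta$. Here $\gamma$
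has length at least two and alternates between two symbols, and $\bar\gamma$
exchanges these symbols. The two subsequences arise by deleting the first or
the last symbol of $\gamma$~\cite[Sec.~III]{CKNY}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:del}]
Lemma~\ref{lem:switch} holds for $k=N$. In Lemma~\ref{lem:pairs}, use only the
pairs in $\PP_r$. They have $\pi=(1+o(1))r^Np^N$ and $\xi=(N+o(1))\log(1/p)$,
which gives the stated $\Phi$. The rest of the proof of Theorem~\ref{thm:main}
is unchanged once we prove Proposition~\ref{prop:upper} for this channel. Its
case $N=1$ and its Steps 1 and 2 apply as written. So let $N\ge2$, let $X$ be
$\ell$-unique, and let the errors be sparse.

\emph{Undoing coincident sets.}
A coincident set consists of one deletion in each read, all in the same run.
That run has length at most $\ell$. By sparsity, the $L$ positions before it
have no error in any read. Their copy is the only occurrence of that word in
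each read. Indeed, as in Lemma~\ref{lem:pin}, two occurrences in one read
would share an intact block with the same source, and would therefore
coincide.

To undo the set in all reads, it thus suffices to reveal the deleted symbol
and the index in $y_1$ at which this copy ends. For $K$ sets, this costs
$\log\binom nK+O(K+1)$. Since $\binom nKp^{NK}\le(1+p^N)^n$, we have
\[
\log\binom nK\le KN\log(1/p)+O(np^N).
\]
The count of deletions in Lemma~\ref{lem:count} gives
$\E K\le(1+o(1))nM_Np^N$. The expected cost is therefore at most
$(1+o(1))n\Phi$. No coincident set remains after this repair.

\emph{Forming the pieces.}
The assumption $k<N$ entered Lemma~\ref{lem:pin} and
Proposition~\ref{prop:pieces} only in the proof of Lemma~\ref{lem:pin}(ii). We
reprove that statement. Suppose that $\beta$ is not the word that follows
position $a$ in $X$. Then every read has a deletion in the next $L$ positions,
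and by sparsity it has no other deletion nearby. Such a read first departs
from $X$ at the end of the run containing its deletion. All reads continue
with $\beta$, so they depart at the same place. Their deletions then form a
coincident set, a contradiction. The argument for $\alpha$ is symmetric.

\emph{Describing the pieces.}
If some read has no deletion in a piece $v$, then $v$ is the unique shortest
common supersequence of the observations. Otherwise each read has exactly one
deletion there, and the observations are not all equal. By (F1), $v$ is one of
at most two shortest common supersequences, and one bit identifies it.

This bit is needed only if there are two. By (F2), the symbols of $X$ between
the extreme deletions then consist of a constant word, an alternating word and
a constant word. If these deletions are at distance $\sigma$, this has
probability $O((\sigma+1)^2q^{-\sigma})$. Summing over $\sigma$ as in
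Lemma~\ref{lem:count}, the expected number of such pieces is
$O(np^N)=o(n\Phi)$. Hence $H_n\le(1+o(1))n\Phi$ when $np^N\to\infty$.

If $np^N\to0$, we argue as in Step 4. With probability $1-o(1)$ there is no
crowded error, no coincident set and no ambiguous piece, and $X$ is recovered.
\end{proof}

\section{Conclusion}

For every fixed number of reads, we determined the optimal redundancy under
independent random edits at low noise, including the leading constant. The
answer is governed by one kind of event: about half of the reads making the
same mistake. For a growing number of reads, up to a constant times $1/p$, we
determined the order of the gain from each pair of reads.

Three limitations should be stated. First, the results concern random errors
and do not improve the worst-case bounds for $t\ge2$ edits. Second, the codes
come from random binning, and we give no efficient encoder or decoder. Third,
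the constant in Theorem~\ref{thm:main} is exact only as $p\to0$, and
Theorem~\ref{thm:uniform} stops at $N=c/p$. Beyond that point a typical window
of length $N$ is no longer error-free in most reads, and the problem becomes
one of coded trace reconstruction~\cite{CGMR,BLS}.

\end{document}
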